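\documentclass[nofootinbib]{revtex4}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\sdet}{Sdet}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dete}[2]{\det\left({#1}\right)_{i,j=1,\ldots,{#2}}}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Supersymmetric Leutwyler-Smilga integrals for every topological charge, integration cycle and Dyson class, and rectangular Berezin-Karpelevich integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We evaluate the supersymmetric Leutwyler-Smilga integral with an arbitrary power of the superdeterminant. A single formula covers Gl$(m|n)$ and Gl$(m|2n)/$OSp$(m|2n)$, and hence the three chiral Dyson classes, for all $m$ and $n$ and for every compact or rapidly decaying integration cycle. It expresses the superintegral as an explicit differential operator of order $mn$ applied to the ordinary integral. For Gl$(m|n)$ this gives determinants of Bessel functions. We also obtain the supersymmetric Berezin-Karpelevich integral in closed form, with superdeterminants and for two unitary supergroups of arbitrary dimensions.
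\end{abstract}

\maketitle

\section{Introduction}

Several quantities in gauge theory and random matrix theory reduce to an integral over a group or a symmetric space. In the epsilon-regime, the partition function of a QCD-like theory at topological charge $\nu$ is an integral of $\det^\nu U\exp\tr(AU+BU^{-1})$ \cite{LS,SmV}. Depending on the Dyson class, $U$ runs over U$(m)$, U$(m)/$O$(m)$ or U$(2n)/$Sp$(2n)$. In harmonic analysis these Leutwyler-Smilga integrals are known as Bessel functions of matrix argument \cite{Herz,FK}. A close relative is the Berezin-Karpelevich integral over two unitary groups \cite{BK}, which is known for general square \cite{SW} and rectangular \cite{GT} sources.

Partial quenching replaces these spaces by Gl$(m|n)$ and Gl$(m|2n)/$OSp$(m|2n)$. The domain of integration then becomes part of the problem. Besides the compact domain one needs Zirnbauer's Riemannian domains \cite{Z}, which are compact in one diagonal block and non-compact in the other.

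Exact results have come from three sources. (1) Explicit parametrizations were used for small numbers of ghost flavors \cite{OTV,DOTV,TV}. (2) Random matrix theory gives indirect access to the Riemannian integrals \cite{BA,KKG}. In the unitary class, Splittorff and Verbaarschot \cite{SV} conjectured a determinant of $I$ and $K$ Bessel functions, and Fyodorov and Akemann \cite{FA} derived it as a limit of a random matrix average. In the other classes, random matrix averages of ratios of determinants have been expressed through Pfaffians \cite{KG} and through series of super Jack polynomials \cite{DL}. (3) Diffusion equations \cite{GW} and supercharacters \cite{AMU} apply to the compact group U$(m|n)$. With characters, Lehner, Wettig, Guhr, and Wei \cite{LWGW} treated both integrals for square sources and $\nu=0$. Their Leutwyler-Smilga formula depended on a conjectured power series identity. He \cite{He} proved a one-parameter extension of this identity and so established their formula. The inclusion of a superdeterminant was left as an open problem in Ref.~\cite{LWGW}.

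Here we solve that problem, and we also remove the restrictions to the compact domain and to the unitary class. Our main result, Eq.~\eqref{eq:main}, says that the whole effect of the anticommuting variables is one differential operator, which depends neither on $\nu$ nor on the domain. The formulas of Refs.~\cite{LWGW,He} and \cite{SV,FA} are special cases. Our second result, Eq.~\eqref{eq:bk}, gives the Berezin-Karpelevich integral for all integer $\nu$ and all rectangular formats, including those in which the sources have no singular value decomposition.

We use triangular coordinates, which are familiar from superbosonization, see, e.g., Ref.~\cite{AS}. A direct Grassmann integration in other coordinates was recently applied to the Itzykson-Zuber integral \cite{Por}. We identify the differential operator by the vanishing method of Knop and Sahi \cite{KS}.

Section~\ref{sec:statement} contains the definitions and the results. The method is set up in Sec.~\ref{sec:method} and applied to the two integrals in Sec.~\ref{sec:calc}. We conclude in Sec.~\ref{sec:summary}. The appendices treat degenerate sources, prove two auxiliary theorems, and give examples.

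\section{Statement of the integrals}
\label{sec:statement}

All supermatrices are even, with entries in a finite Grassmann algebra. The numerical part of a quantity is called its body. The upper and lower diagonal blocks of $A$ are denoted by $A_0$ and $A_1$. We write $\Delta(z)=\prod_{i<j}(z_i-z_j)$ and $\cC_n=\prod_{k=0}^{n-1}k!$. The coupling $\beta$ of Ref.~\cite{LWGW} is absorbed in the sources.

The Leutwyler-Smilga integral with charge $\nu\in\mathbb{C}$ is
\begin{equation}
\label{eq:ILS}
\I_\text{LS}\equiv\int_\gamma d\mu(U)\,\sdet^\nu U\,\exp\str(AU+BU^{-1})\:,
\end{equation}
with the invariant measure normalized in Sec.~\ref{sec:method}. We consider two classes. In the \emph{unitary class} we set $\theta=1$, and $U,A,B$ have format $(m|n)$. In the \emph{orthosymplectic class} we set $\theta=1/2$, the format is $(m|2n)$, and $U,A,B$ are fixed by the involutive antiautomorphism
\begin{equation}
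\begin{pmatrix}a&\sigma\\ \rho&b\end{pmatrix}^{\!\tau}
=\begin{pmatrix}a^T&\rho^TJ\\ J\sigma^T&J^{-1}b^TJ\end{pmatrix},
\qquad J=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix}.
\end{equation}
The invertible $U$ then form Gl$(m|2n)/$OSp$(m|2n)$. Upper blocks are symmetric, and lower blocks are self-dual, $b=J^{-1}b^TJ$. The eigenvalues of a product of two self-dual matrices come in equal pairs, and we count each pair once. In both classes a lower block $w$ thus has $n$ eigenvalues. Their product $\Det w$ is a polynomial in $w$, with $(\Det w)^{1/\theta}=\det w$.

The body of $U$ is a pair $(u,w)$ of invertible blocks. A \emph{cycle} $\gamma$ is an oriented manifold without boundary, properly immersed in the complex manifold of these pairs and of half its real dimension. It carries a continuous choice of the powers of $\det u$ and $\Det w$ that occur in the integrand and the measure. Let $\varrho$ be the Euclidean norm of $(u,u^{-1},w,w^{-1})$, and measure volumes in this embedding. We call $\gamma$ \emph{admissible} for $A,B$ if
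\begin{itemize}
\item[(i)] the volume of $\gamma\cap\{\varrho\le R\}$ and the chosen powers on this set are bounded by a polynomial in $R$, and
\item[(ii)] the real part of the body of $\str(AU+BU^{-1})$ is at most $c_1-c_2\varrho$ on $\gamma$, with $c_2>0$.
\end{itemize}
The compact cycle, on which $u$ and $w$ are unitary, is always admissible.\footnote{In the orthosymplectic class we take the double cover on which $\det^{1/2}u$ is single-valued.} For positive definite sources so are the Riemannian cycles, on which one block is unitary and either $w$ is positive definite or $u$ is negative definite. The two Riemannian cycles of the orthosymplectic class correspond to the Dyson indices $4$ and $1$.

Let $x_1,\ldots,x_m$ and $y_1,\ldots,y_n$ be the eigenvalues of $AB$ belonging to the upper and lower block. We call the sources \emph{regular} if the bodies of these $m+n$ eigenvalues are nonzero and distinct. Other sources are reached by a limit, see App.~\ref{app:limit}. We fix local branches of the logarithms and put
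\begin{equation}
\cN\equiv\sdet^\nu B\,\prod_{i=1}^m x_i^{-\nu/2}\prod_{j=1}^n y_j^{\nu/(2\theta)}\:,
\end{equation}
which is a branch of $(\sdet B/\sdet A)^{\nu/2}$. For numerical sources close to the bodies of $A$ and $B$, the integral without anticommuting variables,
\begin{equation}
\label{eq:ord}
\J\equiv\int_\gamma d\mu(u)\,d\mu(w)\left(\frac{\det u}{\det w}\right)^{\nu}
e^{\tr(A_0u+B_0u^{-1})-\tr(A_1w+B_1w^{-1})}\equiv\cN\,Z(x,y)\:,
\end{equation}
defines a holomorphic function $Z$ of the eigenvalues. On a product cycle, $\J$ is a product of two ordinary Leutwyler-Smilga integrals.

We need Sekiguchi's operators in $r$ variables \cite[Sec.~VI.3]{Mac},
\begin{equation}
\label{eq:sek}
S_z^\vartheta(t)\equiv\frac{1}{\Delta(z)}\,
\dete{z_i^{r-j}\Big[t+z_i\frac{\partial}{\partial z_i}+\vartheta(r-j)\Big]}{r}\:.
\end{equation}
The coefficients of the powers of $t$ commute. We write formally $S_x^\theta(t)=\prod_{i=1}^m(t+L_i)$ and $S_y^{1/\theta}(t)=\prod_{j=1}^n(t+L'_j)$. A polynomial that is symmetric in the $L_i$ and in the $L'_j$ is then a well-defined differential operator.

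Our main result is that \emph{in both classes, for all $m$, $n$ and $\nu$, all regular sources and every admissible cycle,}
\begin{equation}
\label{eq:main}
\I_\text{LS}=\cN\;\cR\,Z(x,y)\:,\qquad
\cR\equiv\prod_{i=1}^m\prod_{j=1}^n\big(L_i-\theta L'_j\big)\:.
\end{equation}
The operator $\cR$ is a resultant, so it can be written as a Sylvester determinant of size $m+n$ in the coefficients of the two Sekiguchi operators.

In the unitary class the derivatives can be carried out. Write $(x,y)=(\lambda_1^2,\ldots,\lambda_{m+n}^2)$ and
\begin{equation}
b^+_k(\lambda)\equiv\lambda^kI_{\nu+k}(2\lambda)\:,\qquad
b^-_k(\lambda)\equiv(-\lambda)^kK_{\nu+k}(2\lambda)\:.
\end{equation}
For every admissible cycle we find, near given regular sources,
\begin{equation}
\label{eq:all}
\I_\text{LS}=\cN\sum_{\epsilon\in\{\pm\}^{m+n}}c_\epsilon\,
\frac{\dete{b^{\epsilon_j}_{m+n-i}(\lambda_j)}{m+n}}{\Delta(x)\Delta(y)}\:,
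\end{equation}
where the constants $c_\epsilon$ are those in the expansion \eqref{eq:Zexp} of the ordinary integral. For the compact supergroup U$(m|n)$ and $\nu\in\mathbb{Z}$ this is
\begin{equation}
\label{eq:compact}
\I_\text{LS}=(-1)^{n\nu}\,\cC_m\cC_n\,\cN\,
\frac{\dete{\lambda_j^{m+n-i}I_{\nu+m+n-i}(2\lambda_j)}{m+n}}{\Delta(x)\Delta(y)}\:.
\end{equation}
The case $\nu=0$ is the theorem of Refs.~\cite{LWGW,He}. For unitary $u$, positive definite $w$, $\nu\in\mathbb{Z}$, and $A_1,B_1$ with positive definite bodies, we take $\lambda_{m+1},\ldots,\lambda_{m+n}$ with positive bodies. The only nonzero constant then has $m$ plus signs followed by $n$ minus signs,
\begin{equation}
\label{eq:riem}
c_{+\cdots+-\cdots-}=2^n(-\pi)^{n(n-1)/2}\,\cC_m\:.
\end{equation}
This is the determinant of Refs.~\cite{SV,FA}, here derived from the superintegral itself, with its normalization and for supermatrix sources.

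In the orthosymplectic class, with the compact cycle and $\nu\in\mathbb{Z}$, Eq.~\eqref{eq:main} becomes
\begin{align}
\label{eq:osp}
\I_\text{LS}=4^{-n\nu}\sdet^\nu B\sum_{\mu,\kappa}\;
&\prod_{i=1}^m\frac{\Gamma(1+\frac{m-i}{2})}{\Gamma(1+\nu+l_i)}
\prod_{j=1}^n\frac{(2n-2j)!}{\Gamma(1-2\nu+l'_j)}\notag\\
&\times\prod_{i=1}^m\prod_{j=1}^n\Big(l_i+\nu-\frac{l'_j}{2}\Big)\,
\Phi^{1/2}_\mu(x)\,\Phi^{2}_\kappa(4y)\:.
\end{align}
Here and below, $\mu$ and $\kappa$ are partitions with at most $m$ and $n$ parts, and
\begin{equation}
l_i\equiv\mu_i+\theta(m-i)\:,\qquad l'_j\equiv\kappa_j+(n-j)/\theta\:.
\end{equation}
The $\Phi^\vartheta_\mu$ are the Jack polynomials with parameter $\alpha=1/\vartheta$, normalized by $\sum_\mu\Phi_\mu^\vartheta(z)=\exp\sum_iz_i$.

The second integral is the Berezin-Karpelevich integral over $U\in\text{U}(m_1|n_1)$ and $V\in\text{U}(m_2|n_2)$,
\begin{equation}
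\label{eq:IBK}
\I_\text{BK}\equiv\int d\mu(U)\int d\mu(V)\,\sdet^\nu U\,\sdet^\nu V\,
\exp\str(UAVB+U^{-1}CV^{-1}D)\:.
\end{equation}
Here $\nu\in\mathbb{Z}$, and $A,B,C,D$ are rectangular supermatrices of matching formats. We show that $\I_\text{BK}=0$ if $(m_1-m_2)(n_1-n_2)>0$, and also if the two formats differ and $\nu\ne0$. In all other cases we can exchange $(U,A,C)$ with $(V,B,D)$, if necessary, so that
\begin{equation}
\label{eq:formats}
(m_1|n_1)=(m+p|n)\:,\qquad(m_2|n_2)=(m|n+q)\:,\qquad p,q\ge0\:,\qquad(p+q)\,\nu=0\:.
\end{equation}
Now the sources are called regular if the bodies of $CB$ and $AD$ each have $m+n$ distinct nonzero eigenvalues. Then, up to conjugation,
\begin{equation}
\label{eq:normal}
CB=\diag(x,P\,|\,y)\:,\qquad BC=\diag(x\,|\,y,Q)\:,
\end{equation}
where $P$ and $Q$ are $p\times p$ and $q\times q$ matrices with even nilpotent entries. We set
\begin{equation}
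W\equiv\prod_{i,j}(x_i-y_j)\prod_{j=1}^n\det(P-y_j)\prod_{i=1}^m\det(x_i-Q)\:.
\end{equation}
A tilde marks the same quantities formed from $AD$ and $DA$ in place of $CB$ and $BC$. The result is
\begin{align}
\label{eq:bk}
\I_\text{BK}&=(-1)^{n(\nu+p)}\,\frac{\cC_m\cC_{m+p}\cC_n\cC_{n+q}}{\cC_p\cC_q}\,
\sdet^\nu(CD)\,W\tilde W\sum_{\omega\subseteq(q^p)}
\frac{\chi_\omega(P)\chi_\omega(\tilde P)}{(p)_\omega(-q)_\omega}\notag\\
&\quad\times\frac{\dete{f_{p+q+\nu}(x_i\tilde x_j)}{m}}{\Delta(x)\Delta(\tilde x)}\,
\frac{\dete{f_{p+q-\nu}(y_i\tilde y_j)}{n}}{\Delta(y)\Delta(\tilde y)}\:,
\end{align}
where $\sdet^\nu(CD)$ is read as $1$ if $\nu=0$. Here $f_s(z)=z^{-s/2}I_s(2\sqrt z)$, $\chi_\omega$ is the Schur polynomial, and $(z)_\omega=\prod_{(i,j)\in\omega}(z+j-i)$. The sum runs over the Young diagrams with at most $p$ rows and $q$ columns, and it equals $1$ if $pq=0$. The case $p=q=\nu=0$ is the formula of Ref.~\cite{LWGW}.

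\section{Triangular coordinates for supergroups}
\label{sec:method}

The diagonal blocks of an invertible supermatrix are invertible. The Gauss decomposition is therefore unique and global,
\begin{equation}
\label{eq:gauss}
U=\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}
\begin{pmatrix}u&0\\0&w\end{pmatrix}
\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}
=\begin{pmatrix}u&u\zeta\\ \eta u&w+\eta u\zeta\end{pmatrix},\qquad
U^{-1}=\begin{pmatrix}u^{-1}+\zeta w^{-1}\eta&-\zeta w^{-1}\\-w^{-1}\eta&w^{-1}\end{pmatrix}.
\end{equation}
By uniqueness, $U=U^\tau$ holds precisely if $u$ is symmetric, $w$ is self-dual, and $\eta=J\zeta^T$. In both classes there are $2mn$ independent odd variables. We normalize their flat measure $d[\zeta,\eta]$ by $\int d[\zeta,\eta]\,e^{\tr\zeta\eta}=1$.

The symmetries are $U\mapsto gUh$, with $h=g^\tau$ in the orthosymplectic class. This linear map has Berezinian $\sdet(gh)^{1+\theta(m-1)-n}$. Indeed, the triangular factors of $g$ and $h$ contribute $1$, and for block diagonal $g,h$ the formula is read off block by block. The invariant measure is thus the flat measure times $\sdet(U)^{n-1-\theta(m-1)}$. The change to the coordinates \eqref{eq:gauss} consists of a shift of $w$ and of multiplying the odd variables by $u$, which gives a factor $(\det u)^{-2n}$. Hence
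\begin{equation}
\label{eq:measure}
d\mu(U)=d\mu(u)\,d\mu(w)\,\frac{(\Det w)^m}{(\det u)^n}\,d[\zeta,\eta]\:,
\end{equation}
where $d\mu(u)\propto(\det u)^{-1-\theta(m-1)}du$ and $d\mu(w)\propto(\Det w)^{-1-(n-1)/\theta}dw$ are the invariant holomorphic volume forms. Their constant factors do not matter in Eq.~\eqref{eq:main}. For a unitary block we choose total mass $1$. In Eq.~\eqref{eq:riem} we use $(\det w)^{-n}\prod_idw_{ii}\prod_{i<j}d\,\text{Re}\,w_{ij}\,d\,\text{Im}\,w_{ij}$.

The integral \eqref{eq:ILS} is defined by integrating first over the odd variables and then over $\gamma$. Expand the integrand in all nilpotents. Each coefficient is a polynomial in $u^{\pm1},w^{\pm1}$, times the chosen powers, times the exponential of the body of the exponent. By (i) and (ii) the integral converges absolutely. Condition (ii) holds uniformly for nearby sources. So the integral is holomorphic in $A,B$, and we may differentiate under the integral sign.

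Next we check that no boundary terms spoil the invariance. Let $v$ be a vector field generating a symmetry. Its components in the coordinates \eqref{eq:gauss} are polynomials in $u^{\pm1},w^{\pm1},\zeta,\eta$. If $F$ is the integrand, invariance of the measure makes $d\mu(U)\,vF$ a total divergence. The odd derivatives are annihilated by the Berezin integral. The even derivatives leave an exact form $d\Omega$, and the coefficients of $\Omega$ are of the type just described. Stokes' theorem, with a smooth cutoff at $\varrho\sim R\to\infty$, gives $\int_\gamma d\Omega=0$. Integrating along a path of symmetries, we obtain
\begin{equation}
\label{eq:cov}
\I_\text{LS}(A,B)=\sdet^\nu(gh)\,\I_\text{LS}(hAg,\,g^{-1}Bh^{-1})
\end{equation}
whenever the bodies of $g$ and $h$ are close to $1$. Under this transformation $AB$ becomes $hABh^{-1}$, and $\I_\text{LS}/\cN$ is unchanged.

The same argument applies to $\J$. A regular numerical pair $A,B$ can be transformed to $B=1$ and diagonal $A$, locally holomorphically in the pair. In the orthosymplectic class this is the simultaneous normal form of two symmetric, or two antisymmetric, bilinear forms. Hence $\J/\cN$ is locally a holomorphic function of $x$ and $y$, as claimed in Eq.~\eqref{eq:ord}.

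For the compact cycle of the unitary class, the argument gives invariance for all $g,h$ and every holomorphic integrand. The invariant integral on U$(m|n)$ is unique up to a factor \cite{SZ}, so our integral is the usual one. Equation~\eqref{eq:norm} below shows that its normalization is that of Refs.~\cite{AMU,LWGW}.

Finally, regular sources can be made block diagonal. Let $\Pi$ be the spectral projector of $AB$ for the eigenvalues $x_i$, defined by a contour integral of the resolvent. Its body is $\Pi_*=\diag(1,0)$. The supermatrix $h=\Pi_*\Pi+(1-\Pi_*)(1-\Pi)$ has body $1$ and satisfies $h\Pi=\Pi_*h$. Therefore $X=hABh^{-1}$ is block diagonal. In the unitary class we choose $g$ so that $A'=hAg$ equals the body of $A$. In the orthosymplectic class we take $g=h^\tau$, and $A'=hAg$ satisfies $XA'=A'X^\tau$. The two blocks of $X$ have disjoint body spectra, so this equation forces the off-diagonal blocks of $A'$ to vanish. In both cases $g$ has body $1$, and $A'$ and $B'=A'^{-1}X$ are block diagonal.

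For block diagonal sources, both sides of Eq.~\eqref{eq:main} are given by their Taylor expansions about the body. It is therefore enough to prove Eq.~\eqref{eq:main} for numerical block diagonal sources.

\section{Calculation of the integrals}
\label{sec:calc}

\subsection{Supersymmetric Leutwyler-Smilga integral}

For block diagonal sources, Eq.~\eqref{eq:gauss} gives
\begin{equation}
\str(AU+BU^{-1})=\tr(A_0u+B_0u^{-1})-\tr(A_1w+B_1w^{-1})+\tr\big(T(\zeta)\eta\big)
\end{equation}
with the linear map
\begin{equation}
T(\zeta)\equiv u\zeta A_1+B_0\zeta w^{-1}=u\,\big(u^{-1}B_0\,\zeta+\zeta\,A_1w\big)\,w^{-1}\:.
\end{equation}
Moreover $\sdet U=\det u/\det w$ contains no odd variables. The odd integral is thus Gaussian. If $a_i$ and $a'_j$ are the eigenvalues of $B_0u^{-1}$ and $A_1w$, then
\begin{equation}
\label{eq:odd}
\int d[\zeta,\eta]\,e^{\tr(T(\zeta)\eta)}
=\frac{(\det u)^n}{(\Det w)^m}\prod_{i=1}^m\prod_{j=1}^n(a_i+a'_j)\:.
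\end{equation}
In the unitary class both sides equal $\det T$. In the orthosymplectic class the exponent is a quadratic form in $\zeta$ with the antisymmetric matrix $u\otimes A_1J+B_0\otimes w^{-1}J$. The left side is its Pfaffian divided by that of $1\otimes J$. Both sides are then rational functions with square $\det T$. They agree at $u=B_0=1$, $w=1$, $A_1=0$, and hence everywhere.

The determinants in Eq.~\eqref{eq:odd} cancel those in Eq.~\eqref{eq:measure}. So $\I_\text{LS}$ is the ordinary integral \eqref{eq:ord} with $\prod_{i,j}(a_i+a'_j)$ inserted. This insertion is a polynomial in $B_0,u^{-1},A_1,w$, and we generate it by differentiation. Define matrix gradients on the spaces of upper and lower blocks by
\begin{equation}
\label{eq:grad}
\partial_{B_0}e^{\tr B_0Y_0}=Y_0\,e^{\tr B_0Y_0}\:,\qquad
\partial_{A_1}e^{\theta\tr A_1Y_1}=Y_1\,e^{\theta\tr A_1Y_1}\:.
\end{equation}
Under the integral, $\partial_{B_0}$ produces $u^{-1}$ and $-\theta\partial_{A_1}$ produces $w$. Therefore
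\begin{equation}
\label{eq:D}
\I_\text{LS}=\mathcal{D}\J\:,\qquad
\mathcal{D}\equiv\;:\!\prod_{i,j}\big[(B_0\partial_{B_0})_i-\theta\,(A_1\partial_{A_1})_j\big]\!:\;.
\end{equation}
The subscripts $i,j$ denote eigenvalues. The colons mean that the product is expanded as a polynomial in commuting matrix entries, after which all derivatives are placed on the right.

Theorem~\ref{th:res} shows that $\mathcal{D}$ acts as $\cR$ on functions of $x$ and $y$. At fixed $A_0$ and $B_1$ we have
\begin{equation}
\J=(\det A_0\det B_1)^{-\nu}\prod_ix_i^{\nu/2}\prod_jy_j^{\nu/(2\theta)}\,Z(x,y)\:.
\end{equation}
By Eq.~\eqref{eq:sek}, moving the two products to the left of $\cR$ replaces $L_i$ by $L_i+\nu/2$ and $L'_j$ by $L'_j+\nu/(2\theta)$. These shifts cancel in $L_i-\theta L'_j$. This proves Eq.~\eqref{eq:main}.

We now specialize to the unitary class. Put $E_k=\frac12\lambda_k\,\partial/\partial\lambda_k$, $E_x=(E_1,\ldots,E_m)$, and $E_y=(E_{m+1},\ldots,E_{m+n})$. Equation~\eqref{eq:sek} gives $S^1_x(t)=\Delta(x)^{-1}\prod_i(t+E_i)\,\Delta(x)$, and likewise for $y$. Thus
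\begin{equation}
\cR=\frac{1}{\Delta(x)\Delta(y)}\prod_{i,j}(E_i-E_{m+j})\;\Delta(x)\Delta(y)\:.
\end{equation}
By Theorem~\ref{th:ord} there are unique constants $c_\epsilon$ with
\begin{equation}
\label{eq:Zexp}
Z=\frac{\Delta(E_x)\Delta(E_y)\,\psi}{\Delta(x)\Delta(y)}\:,\qquad
\psi=\sum_\epsilon c_\epsilon\prod_{k=1}^{m+n}b_0^{\epsilon_k}(\lambda_k)\:.
\end{equation}
The operator $\cR$ supplies exactly the factors that join the two Vandermonde determinants into one,
\begin{equation}
\cR Z=\frac{\Delta(E_1,\ldots,E_{m+n})\,\psi}{\Delta(x)\Delta(y)}\:.
\end{equation}
The Bessel recurrences read $b^\pm_{k+1}=(E-k-\nu/2)\,b^\pm_k$. Row operations therefore turn $\Delta(E_1,\ldots,E_{m+n})\prod_kb_0^{\epsilon_k}(\lambda_k)$ into the determinant in Eq.~\eqref{eq:all}, which is now proved.

To find the constants for particular cycles we use the ordinary result \cite{SW}, valid for $\nu\in\mathbb{Z}$,
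\begin{equation}
\label{eq:SW}
\int_{\text{U}(m)}d\mu(u)\,(\det u)^\nu e^{\tr(A_0u+B_0u^{-1})}
=\cC_m\,\frac{(\det B_0)^\nu}{\prod_i\lambda_i^\nu}\,
\frac{\Delta(E_x)\prod_iI_\nu(2\lambda_i)}{\Delta(x)}\:.
\end{equation}
For unitary $w$, the substitution $w\to-w$ gives $(-1)^{n\nu}$ times the same integral with charge $-\nu$. Since $I_{-\nu}=I_\nu$, Eq.~\eqref{eq:compact} follows. For positive definite $w$ we can transform to $B_1=1$, $A_1=\diag(y)$. Diagonalizing $w$ and using the Itzykson-Zuber formula \cite{IZ}, we find
\begin{equation}
\int_{w>0}d\mu(w)\,(\det w)^{-\nu}e^{-\tr(A_1w+w^{-1})}
=\frac{\pi^{n(n-1)/2}}{\Delta(-y)}\dete{\int_0^\infty dt\,t^{-\nu-i}e^{-y_jt-1/t}}{n}.
\end{equation}
The entries equal $2\lambda_{m+j}^\nu(-1)^{i-1}b^-_{i-1}(\lambda_{m+j})$. Reversing the order of the rows cancels the signs $(-1)^{i-1}$, and we arrive at Eq.~\eqref{eq:riem}.

It remains to derive Eq.~\eqref{eq:osp}. We use the notation of App.~\ref{app:alg}. For $f\in\cP_\mu$, the comparison of the Fischer and Hardy inner products \cite[Ch.~XI]{FK} gives the following integral over the unitary elements of the matrix space,
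\begin{equation}
\int d\mu(u)\,f(u)\,e^{\langle B,u^{-1}\rangle}
=f(B)\prod_{i=1}^r\frac{\Gamma(1+\vartheta(r-i))}{\Gamma(1+\mu_i+\vartheta(r-i))}\:.
\end{equation}
Multiplying $f$ by the $s$-th power of the product of the eigenvalues, $s\in\mathbb{Z}$, shifts every $\mu_i$ by $s$. The formula stays true if $\mu_r+s<0$, because both sides then vanish. We expand $e^{\langle A,u\rangle}$ by (a) of App.~\ref{app:alg} and integrate term by term. For the upper block $\vartheta=1/2$ and $s=\nu$. For the lower block $\vartheta=2$, $s=-2\nu$, and the sources are $-2A_1$ and $-2B_1$. This shows that $\J$ equals the right side of Eq.~\eqref{eq:osp} without the double product. The corresponding terms of $Z$ are eigenfunctions of the Sekiguchi operators, with $L_i=l_i+\nu/2$ and $L'_j=l'_j-\nu$. The series converges locally uniformly, so we may apply $\cR$ termwise. This supplies the double product.

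\subsection{Rectangular supersymmetric Berezin-Karpelevich integral}

We begin with equal formats $(m|n)$. The substitutions $U\to CU$ and $V\to DV$ give a factor $\sdet^\nu(CD)$ and the exponent $\str(XUYV+U^{-1}V^{-1})$, with $X=BC$ and $Y=AD$. By invariance we may take $X=\diag(x|y)$ and $Y=\diag(\tilde x|\tilde y)$. Next we put $V=U'^{-1}$. By uniqueness, inversion multiplies the invariant integral by a constant. This constant is $1$, because Eq.~\eqref{eq:compact} at $\nu=0$ is nonzero and symmetric in $A$ and $B$. In the coordinates \eqref{eq:gauss},
\begin{align}
\label{eq:two}
\str(XUYU'^{-1})&=\tr(X_0uY_0u'^{-1})-\tr(X_1wY_1w'^{-1})+\tr(u\zeta_1w'^{-1}\eta_1)\:,\\
\str(U'U^{-1})&=\tr(u'u^{-1})-\tr(w'w^{-1})+\tr(u'\zeta_2w^{-1}\eta_2)\:,
\end{align}
where
\begin{equation}
\zeta_1=\zeta Y_1-Y_0\zeta'\:,\quad\zeta_2=\zeta'-\zeta\:,\quad
\eta_1=X_1\eta-\eta'X_0\:,\quad\eta_2=\eta'-\eta\:.
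\end{equation}
The maps $(\zeta,\zeta')\mapsto(\zeta_1,\zeta_2)$ and $(\eta,\eta')\mapsto(\eta_1,\eta_2)$ have determinants $\prod_{i,j}(\tilde y_j-\tilde x_i)$ and $\prod_{i,j}(y_j-x_i)$. The Gaussian odd integral is therefore $W\tilde W(\det uu')^n(\det ww')^{-m}$. The last two factors cancel against the measures. What remains is a product of two ordinary integrals, given by \cite{SW}
\begin{equation}
\int d\mu(u)\,d\mu(u')\Big(\frac{\det u}{\det u'}\Big)^{\nu}e^{\tr(X_0uY_0u'^{-1}+u'u^{-1})}
=\cC_m^2\,\frac{\dete{f_\nu(x_i\tilde x_j)}{m}}{\Delta(x)\Delta(\tilde x)}\:.
\end{equation}
The lower block has charge $-\nu$, and $w\to-w$ gives the sign $(-1)^{n\nu}$. This proves Eq.~\eqref{eq:bk} for $p=q=0$.

Now let the formats differ and $\nu\ne0$. The substitution $U\to zU$, $V\to z^{-1}V$ multiplies the integrand by $z^{\nu(m_1-n_1-m_2+n_2)}$. So the integral vanishes unless $m_1-m_2=n_1-n_2$. In that case we may assume $m_1>m_2$ and $n_1>n_2$, and by continuity that $BC$ is invertible. Let $g$ act as the identity on the image of $C$ and as an arbitrary automorphism on the complementary kernel of $B$. Then $U\to gU$ preserves the exponent, while $\sdet g$ is arbitrary. The integral vanishes again.

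For different formats and $\nu=0$ we use the character expansion of Ref.~\cite{LWGW}. For a Young diagram $t$, let $H_t$ be the product of its hook lengths, and let $\xi_t(X)$ be the Schur function evaluated on the power sums $\str X^k$. Then $e^{\str X}=\sum_t\xi_t(X)/H_t$. We need the following facts for format $(m|n)$ \cite{BR,AMU}. The function $\xi_t$ vanishes if $t_{m+1}>n$, and the remaining $\xi_t$ are linearly independent. If $t_m\ge n\ge t_{m+1}$, then $t$ consists of an $m\times n$ rectangle, a diagram $\mu$ to its right, and a transposed diagram $\kappa^T$ below it. In this case
\begin{equation}
\label{eq:char}
\xi_t(\diag(X_0|X_1))=(-1)^{|\kappa|}\det(X_0\otimes1-1\otimes X_1)\,\chi_\mu(X_0)\chi_\kappa(X_1)\:.
\end{equation}
Finally, the orthogonality relations provide constants $\alpha_t$ with
\begin{equation}
\label{eq:orth}
\int d\mu(U)\,\xi_t(XU)\xi_{t'}(YU^{-1})=\delta_{tt'}\alpha_t\xi_t(XY)\:,\qquad
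\int d\mu(U)\,\xi_t(XUYU^{-1})=\alpha_t\xi_t(X)\xi_t(Y)\:.
\end{equation}
We set $\alpha_t=0$ if $t_{m+1}>n$.

To fix $\alpha_t$ in our normalization, put $U'=U$ in Eq.~\eqref{eq:two}. The odd integral is again Gaussian, and the character expansion of the ordinary Itzykson-Zuber integral gives
\begin{equation}
\int d\mu(U)\,e^{\str XUYU^{-1}}=\prod_{i,j}(x_i-y_j)(\tilde x_i-\tilde y_j)
\sum_{\mu,\kappa}(-1)^{|\kappa|}\frac{\chi_\mu(x)\chi_\mu(\tilde x)\chi_\kappa(y)\chi_\kappa(\tilde y)}{(m)_\mu(n)_\kappa}\:.
\end{equation}
Comparing with Eqs.~\eqref{eq:char} and \eqref{eq:orth}, we recover the norms of Ref.~\cite{AMU},
\begin{equation}
\label{eq:norm}
\frac{\alpha_t}{H_t}=\frac{(-1)^{|\kappa|}}{(m)_\mu(n)_\kappa}\quad\text{if }t_m\ge n\ge t_{m+1}\:,\qquad
\alpha_t=0\quad\text{otherwise}\:.
\end{equation}

In Eq.~\eqref{eq:IBK}, the variable $V$ is coupled to the square supermatrices $BUA$ and $DU^{-1}C$. We integrate over $V$ with the first relation \eqref{eq:orth}. By cyclicity of the supertrace the result involves $\xi_t(CB\,U\,AD\,U^{-1})$, and the second relation gives
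\begin{equation}
\label{eq:bkseries}
\I_\text{BK}=\sum_t\frac{\alpha_t^{(m_1|n_1)}}{H_t}\,\frac{\alpha_t^{(m_2|n_2)}}{H_t}\,\xi_t(CB)\,\xi_t(AD)\:.
\end{equation}
If $m_1>m_2$ and $n_1>n_2$, a contributing diagram would satisfy $n_1\le t_{m_1}\le t_{m_2+1}\le n_2$, which is impossible. This completes the proof of the vanishing statements.

Consider now the formats \eqref{eq:formats}. The supermatrix $C$ intertwines $BC$ and $CB$, and it is invertible between their spectral subspaces with nonzero body. This gives Eq.~\eqref{eq:normal}. From $\str(CB)^k=\str(BC)^k$ we get $\tr P^k=-\tr Q^k$ for all $k\ge1$, and hence $\chi_\omega(P)=(-1)^{|\omega|}\chi_{\omega^T}(Q)$.

The diagrams contributing to Eq.~\eqref{eq:bkseries} correspond bijectively to triples $(\mu,\omega,\kappa)$ with $\omega\subseteq(q^p)$. The first $m$ rows of $t$ are $n+q+\mu_i$, the next $p$ rows are $n+\omega_i$, and the remaining rows form $\kappa^T$. Let $t^+$ be the diagram with rows $(q+\mu_1,\ldots,q+\mu_m,\omega)$, and $t^-$ the one with rows $(p+\kappa_1,\ldots,p+\kappa_n,\omega^T)$. Equation~\eqref{eq:char} in format $(m+p|n)$ gives
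\begin{equation}
\xi_t(CB)=(-1)^{|\kappa|}\prod_{i,j}(x_i-y_j)\prod_j\det(P-y_j)\;\chi_\kappa(y)\,\chi_{t^+}(\diag(x,P))\:.
\end{equation}
The matrix $\diag(x,P)$ has the same power sums as the supermatrix $\diag(x|Q)$. We can thus apply Eq.~\eqref{eq:char} once more, in format $(m|q)$, to the last factor. The result is
\begin{equation}
\xi_t(CB)=(-1)^{|\kappa|}\,W\,\chi_\mu(x)\,\chi_\omega(P)\,\chi_\kappa(y)\:,
\end{equation}
and similarly for $AD$.

The norms factorize as well. By Eq.~\eqref{eq:norm}, the coefficient in Eq.~\eqref{eq:bkseries} is
\begin{equation}
\frac{(-1)^{|\kappa|}}{(m+p)_{t^+}(n)_\kappa}\cdot\frac{(-1)^{np+|\kappa|+|\omega|}}{(m)_\mu(n+q)_{t^-}}\:.
\end{equation}
With $l_i=\mu_i+m-i$ and $l'_j=\kappa_j+n-j$, multiplying row by row gives
\begin{align}
(m)_\mu&=\frac{\prod_il_i!}{\cC_m}\:,&
(m+p)_{t^+}&=\frac{\cC_p}{\cC_{m+p}}\,(p)_\omega\prod_i(l_i+p+q)!\:,\notag\\
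(n)_\kappa&=\frac{\prod_jl'_j!}{\cC_n}\:,&
(n+q)_{t^-}&=\frac{\cC_q}{\cC_{n+q}}\,(q)_{\omega^T}\prod_j(l'_j+p+q)!\:.
\end{align}
Also $(-1)^{|\omega|}(q)_{\omega^T}=(-q)_\omega$. The three sums decouple. Weyl's character formula and the Cauchy-Binet formula yield
\begin{equation}
\sum_\mu\frac{\chi_\mu(x)\chi_\mu(\tilde x)}{\prod_il_i!\,(l_i+p+q)!}
=\frac{\dete{f_{p+q}(x_i\tilde x_j)}{m}}{\Delta(x)\Delta(\tilde x)}\:,
\end{equation}
and the sum over $\kappa$ has the same form. Collecting the factors proves Eq.~\eqref{eq:bk}.

\section{Summary and outlook}
\label{sec:summary}

In triangular coordinates the odd part of the Leutwyler-Smilga integral is Gaussian, and its effect is the resultant of two Sekiguchi operators. This reduces the superintegral to the ordinary one for every charge, every admissible cycle and all three Dyson classes. In particular, it answers the question about the superdeterminant raised in Ref.~\cite{LWGW}. We have also evaluated the Berezin-Karpelevich integral for every integer charge and every pair of unitary supergroups.

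Two limitations remain. In the orthosymplectic class, Eq.~\eqref{eq:main} is as explicit as the ordinary Bessel functions of matrix argument on which it acts, and we have not reduced it to functions of one variable. The Berezin-Karpelevich integral has been treated only for compact unitary supergroups. Its non-compact and orthosymplectic versions are natural next problems.

\appendix

\section{Non-diagonalizable supermatrices and coinciding eigenvalues}
\label{app:limit}

Regularity is a nonempty Zariski-open condition on the bodies of the sources. Given arbitrary sources, we can therefore add $\varepsilon$ times fixed numerical matrices of the same class so that the result is regular for all small $\varepsilon\ne0$. An admissible cycle stays admissible, and by Sec.~\ref{sec:method} the integral is holomorphic at $\varepsilon=0$. Hence the right sides of Eqs.~\eqref{eq:main} and \eqref{eq:bk} have limits as $\varepsilon\to0$, even if the eigenvalues do not, and these limits equal the integrals. This covers singular sources, coinciding eigenvalues and non-diagonalizable supermatrices in all dimensions.

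\section{Algebraic theorems}
\label{app:alg}

Consider the space of all $r\times r$ matrices ($\vartheta=1$), of symmetric $r\times r$ matrices ($\vartheta=1/2$), or of self-dual $2r\times2r$ matrices ($\vartheta=2$), with the symmetries $X\mapsto gXh$ of Sec.~\ref{sec:method}. Let $\langle X,Y\rangle$ be the sum of the $r$ eigenvalues of $XY$. Upper blocks have $(r,\vartheta)=(m,\theta)$, lower blocks have $(r,\vartheta)=(n,1/\theta)$, and the gradients \eqref{eq:grad} are taken with respect to $\langle\cdot,\cdot\rangle$. For a partition $\mu$ with at most $r$ parts, let $l(\mu)_i=\mu_i+\vartheta(r-i)$. We use four known facts.
\begin{itemize}
\item[(a)] The polynomials in $X$ are the direct sum of inequivalent irreducible modules $\cP_\mu$ of degree $|\mu|$. The component of $e^{\langle X,Y\rangle}$ in $\cP_\mu$ is $\Phi^\vartheta_\mu$, evaluated at the eigenvalues of $XY$ \cite[Ch.~XI]{FK}.
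\item[(b)] An invariant differential operator of order $k$ with polynomial coefficients acts on $\cP_\mu$ as a scalar. This scalar is a symmetric polynomial in $l(\mu)$ of degree at most $k$. Its part of degree $k$ is the principal symbol at $X=1$ and at the diagonal $Y$ with eigenvalues $l(\mu)$ \cite[Ch.~XIV]{FK}.
\item[(c)] The $\Phi_\mu^\vartheta$ are a basis of the symmetric polynomials, and $S^\vartheta(t)\Phi^\vartheta_\mu=\prod_i(t+l(\mu)_i)\,\Phi^\vartheta_\mu$ \cite[Ch.~VI]{Mac}.
\item[(d)] There are symmetric polynomials $P^*_\mu$ such that those with $|\mu|\le k$ form a basis of the symmetric polynomials of degree at most $k$. They satisfy $P_\mu^*(l(\mu))\ne0$, and $P_\mu^*(l(\mu'))=0$ if $|\mu'|\le|\mu|$ and $\mu'\ne\mu$ \cite{KS}.
\end{itemize}

The next theorem is an operator form of the dual Cauchy identity for interpolation polynomials. For $\theta=1$ that identity is due to Macdonald, see Ref.~\cite[Cor.~5.3]{Molev}. A version for $BC$-type interpolation polynomials was proved by Rains \cite{Rains}. We give a direct proof of the form needed here.

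\begin{theorem}
\label{th:res}
Fix $A_0$ and $B_1$, and let $x$ and $y$ be the eigenvalues of $A_0B_0$ and $A_1B_1$. Near regular sources, the operator $\mathcal{D}$ of Eq.~\eqref{eq:D} satisfies $\mathcal{D}f(x,y)=(\cR f)(x,y)$ for every holomorphic $f$.
\end{theorem}

\begin{proof}
Write $\prod_{i,j}(a_i-\theta a'_j)$ as a sum of products of a homogeneous symmetric polynomial in $a$ and one in $a'$. This expresses $\mathcal{D}$ as a sum of products of invariant operators on the two blocks. By (b), $\mathcal{D}$ acts on $\cP_\mu\otimes\cP_\kappa$ as a scalar $e(l,l')$, where $e$ is a polynomial symmetric in $l$ and in $l'$, and
\begin{equation}
\delta(l,l')\equiv e(l,l')-\prod_{i,j}(l_i-\theta l'_j)
\end{equation}
has degree less than $mn$. We claim that both terms of $\delta$ vanish whenever $|\mu|+|\kappa|<mn$.

Every term of $\mathcal{D}$ contains exactly $mn$ derivatives. So $\mathcal{D}$ annihilates polynomials of lower degree, and $e(l,l')=0$. For the product, consider the pairs $(i,j)$ with $1\le i\le m$, $1\le j\le n$ and
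\begin{equation}
\mu_i\le n-j\:,\qquad\kappa_j\le m-i\:.
\end{equation}
The first inequality excludes at most $|\mu|$ pairs and the second at most $|\kappa|$, so such pairs exist. Take one with $i+j$ maximal. If $\mu_i<n-j$, then $(i,j+1)$ would qualify. If $\kappa_j<m-i$, then $(i+1,j)$ would qualify. Both inequalities are thus equalities, and
\begin{equation}
l_i-\theta l'_j=[\mu_i-(n-j)]-\theta\,[\kappa_j-(m-i)]=0\:.
\end{equation}
This proves the claim.

By (d), $\delta$ is a linear combination of the $P^*_\mu(l)P^*_\kappa(l')$ with $|\mu|+|\kappa|<mn$. Suppose $\delta\ne0$, and choose a pair $(\mu,\kappa)$ with nonzero coefficient and minimal $|\mu|+|\kappa|$. At the corresponding point $(l,l')$ this is the only nonzero term, which contradicts the claim. Hence $\delta=0$.

By (a) and (c), the theorem now holds for $f=\Phi_\mu^\theta(x)\Phi_\kappa^{1/\theta}(y)$, and so for all polynomials symmetric in $x$ and in $y$. At given regular sources, both sides depend only on finitely many derivatives of $f$ at $(x,y)$. The elementary symmetric functions are local coordinates there, so such polynomials realize all values of these derivatives.
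\end{proof}

The second theorem concerns ordinary integrals. It amounts to solving Muirhead's system \cite{Muir} for complex matrices.

\begin{theorem}
\label{th:ord}
In the unitary class, for every admissible cycle and near regular sources, $Z$ has the form \eqref{eq:Zexp} with unique constants $c_\epsilon$.
\end{theorem}

\begin{proof}
Transform the sources, together with the cycle, to $B_0=1$ and $A_0=X$ near a diagonal matrix. Integrate by parts along the vector field $\delta u=uMu$ with constant $M$. Its flat divergence is $2m\tr Mu$. It follows that the insertion of $uXu+(\nu+m)u-1$ in $\J$ gives zero. The entry $u_{ik}$ is produced by $\partial/\partial X_{ki}$. At diagonal $X$ and for $k\ne i$, second order perturbation theory shows that $\partial^2/\partial X_{ik}\partial X_{ki}$ acts on functions of the eigenvalues as $(\partial_{x_i}-\partial_{x_k})/(x_i-x_k)$. The diagonal entries of the identity, written for $Z$, are therefore
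\begin{equation}
\label{eq:muir}
\Big[E_i^2-\frac{\nu^2}{4}-x_i+x_i\sum_{k\le m,\,k\ne i}\frac{E_i-E_k}{x_i-x_k}\Big]Z=0\:,\qquad i=1,\ldots,m\:.
\end{equation}
They are even in $\nu$, so the same equations hold in the variables $y$. Together they reduce any derivative containing some $E_k^2$ to derivatives of lower order. A solution is thus determined by the values of the derivatives $E_GZ$ at one point, where $E_G=\prod_{k\in G}E_k$ and $G\subseteq\{1,\ldots,m+n\}$. The space of solutions has dimension at most $2^{m+n}$.

Next let $\psi$ satisfy Bessel's equation $E_k^2\psi=(x_k+\nu^2/4)\psi$ for $k=1,\ldots,m$. Apply the operator in Eq.~\eqref{eq:muir} to $\Delta(x)^{-1}\Delta(E_x)\psi$ and reduce by Bessel's equation. The result is $\sum_{G\subseteq\{1,\ldots,m\}}r_GE_G\psi$, where the $r_G$ are rational in $x$, polynomial in $\nu$, and independent of $\psi$. By Eq.~\eqref{eq:SW}, this sum vanishes for $\psi=\prod_kI_\nu(2\lambda_k)$ and integer $\nu$. Since $I_\nu$ has infinitely many simple zeros, $I_\nu(2\lambda_k)$ and $E_kI_\nu(2\lambda_k)$ are linearly independent over $\mathbb{C}[x_k]$. For this $\psi$ the products $E_G\psi$ are then linearly independent over $\mathbb{C}[x_1,\ldots,x_m]$. So $r_G=0$ for all integer $\nu$, and hence for all $\nu$. The same holds in the variables $y$. Each of the $2^{m+n}$ terms in Eq.~\eqref{eq:Zexp} is therefore a solution.

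Finally, continue these solutions to a generic ray on which all $\lambda_k\to+\infty$. The numerator of the term $\epsilon$ is asymptotic to a nonzero constant times
\begin{equation}
\Delta(\epsilon_1\lambda_1,\ldots,\epsilon_m\lambda_m)\,
\Delta(\epsilon_{m+1}\lambda_{m+1},\ldots,\epsilon_{m+n}\lambda_{m+n})
\prod_k\lambda_k^{-1/2}e^{2\epsilon_k\lambda_k}\:.
\end{equation}
The exponential rates are distinct. The $2^{m+n}$ solutions are thus linearly independent and form a basis.
\end{proof}

\section{Examples in low dimensions}
\label{app:ex}

Let $m=n=1$, with $u$ on the unit circle, $w$ equal to $t>0$ times the unit matrix, and $d\mu(w)=dt/t$. Put $x=\lambda_1^2$ and $y=\lambda_2^2$. Then $Z=2I_\nu(2\lambda_1)K_{\nu/\theta}(2\lambda_2/\theta)$ and $\cR=x\partial_x-\theta y\partial_y$. In both classes,
\begin{equation}
\I_\text{LS}=2\cN\big[\lambda_1I_{\nu+1}(2\lambda_1)K_{\nu/\theta}(2\lambda_2/\theta)
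+\lambda_2I_\nu(2\lambda_1)K_{\nu/\theta+1}(2\lambda_2/\theta)\big]\:.
\end{equation}
For $\theta=1$ and $A=B=\lambda\cdot1$, the Wronskian of $I_\nu$ and $K_\nu$ gives $\I_\text{LS}=1$. This is the expected cancellation between a quark and a ghost of equal mass.

Next take the compact orthosymplectic integral with $m=2$, $n=1$, $\nu=0$. In Eq.~\eqref{eq:osp} all terms of degree less than two vanish. The terms of degree two add up to
\begin{equation}
\frac23x_1x_2-\frac43(x_1+x_2)y+2y^2=\frac13\big[(\str AB)^2-\str(ABAB)\big]\:.
\end{equation}
This is a polynomial in the entries of the sources, as it must be, although the separate terms on the left are not.

Finally take $m=n=0$ and $p=q=1$ in Eq.~\eqref{eq:IBK}. Then $U$ and $V$ are phases and $A,B,C,D$ are odd numbers. Direct integration gives $1+ABCD$. Equation~\eqref{eq:bk} gives $1-(CB)(AD)$, which is the same.

\begin{thebibliography}{99}
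\bibitem{LS} H. Leutwyler and A. Smilga, Phys. Rev. D \textbf{46}, 5607 (1992).
\bibitem{SmV} A. Smilga and J. J. M. Verbaarschot, Phys. Rev. D \textbf{51}, 829 (1995).
\bibitem{Herz} C. S. Herz, Ann. Math. \textbf{61}, 474 (1955).
\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones} (Oxford University Press, 1994).
\bibitem{BK} F. A. Berezin and F. I. Karpelevich, Dokl. Akad. Nauk SSSR \textbf{118}, 9 (1958).
\bibitem{SW} B. Schlittgen and T. Wettig, J. Phys. A \textbf{36}, 3195 (2003), math-ph/0209030.
\bibitem{GT} A. Ghaderipoor and C. Tellambura, J. Math. Phys. \textbf{49}, 073519 (2008).
\bibitem{Z} M. R. Zirnbauer, J. Math. Phys. \textbf{37}, 4986 (1996).
\bibitem{OTV} J. C. Osborn, D. Toublan, and J. J. M. Verbaarschot, Nucl. Phys. B \textbf{540}, 317 (1999), hep-th/9806110.
\bibitem{DOTV} P. H. Damgaard, J. C. Osborn, D. Toublan, and J. J. M. Verbaarschot, Nucl. Phys. B \textbf{547}, 305 (1999).
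\bibitem{TV} D. Toublan and J. J. M. Verbaarschot, Nucl. Phys. B \textbf{560}, 259 (1999).
\bibitem{BA} F. Basile and G. Akemann, JHEP \textbf{12}, 043 (2007), arXiv:0710.0376.
\bibitem{KKG} V. Kaymak, M. Kieburg, and T. Guhr, J. Phys. A \textbf{47}, 295201 (2014), arXiv:1402.3458.
\bibitem{SV} K. Splittorff and J. J. M. Verbaarschot, Phys. Rev. Lett. \textbf{90}, 041601 (2003).
\bibitem{FA} Y. V. Fyodorov and G. Akemann, JETP Lett. \textbf{77}, 438 (2003), cond-mat/0210647.
\bibitem{KG} M. Kieburg and T. Guhr, J. Phys. A \textbf{43}, 135204 (2010).
\bibitem{DL} P. Desrosiers and D.-Z. Liu, arXiv:1109.4659.
\bibitem{GW} T. Guhr and T. Wettig, J. Math. Phys. \textbf{37}, 6395 (1996), hep-th/9605110.
\bibitem{AMU} J. Alfaro, R. Medina, and L. F. Urrutia, J. Math. Phys. \textbf{38}, 5319 (1997), hep-th/9702112.
\bibitem{LWGW} C. Lehner, T. Wettig, T. Guhr, and Y. Wei, J. Math. Phys. \textbf{49}, 063510 (2008), arXiv:0801.1226.
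\bibitem{He} J. He, \emph{A power series identity and Bessel-type integrals over unitary groups}, arXiv:1806.02441.
\bibitem{AS} A. Alldridge and Z. Shaikh, \emph{Superbosonisation via Riesz superdistributions}, arXiv:1301.6569.
\bibitem{Por} E. Porubov, \emph{On a supersymmetric generalization of the Matytsin formula}, arXiv:2611.26997.
\bibitem{KS} F. Knop and S. Sahi, Int. Math. Res. Not. \textbf{1996}, 473 (1996).
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995).
\bibitem{SZ} M. Scheunert and R. B. Zhang, J. Math. Phys. \textbf{42}, 3871 (2001); K. Coulembier and R. B. Zhang, arXiv:1201.4154.
\bibitem{IZ} C. Itzykson and J.-B. Zuber, J. Math. Phys. \textbf{21}, 411 (1980).
\bibitem{BR} A. Berele and A. Regev, Adv. Math. \textbf{64}, 118 (1987).
\bibitem{Molev} A. Molev, \emph{Factorial supersymmetric Schur functions and super Capelli identities}, q-alg/9606008.
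\bibitem{Rains} E. M. Rains, Transform. Groups \textbf{10}, 63 (2005).
\bibitem{Muir} R. J. Muirhead, Ann. Math. Statist. \textbf{41}, 991 (1970).
\end{thebibliography}

\end{document}
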